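\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}

\newcommand*{\Nrrb}{\mathcal{N}_{\mathsf{rrb}}}
\newcommand*{\cC}{\mathcal{C}}

\title{A short count of empty red-red-blue triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider $n$ red and at least $n$ blue points in the plane, no three on a line. We give a short proof of the known theorem that they span $\Omega(n^{3/2})$ empty red-red-blue triangles. When there are exactly $n$ blue points, a separate argument gives the optimal bound $\Omega(n^2)$.
\end{abstract}

\section{Introduction}

\paragraph{Holes in planar sets.} Let $P$ be a finite planar set in \emph{general position}, meaning that no line contains three of its points. A polygon with vertices in $P$ is \emph{empty} if it contains no further point of $P$, and an empty convex $k$-gon is a \emph{$k$-hole}. Every large enough set has a $6$-hole, by theorems of Gerken \cite{gerken} and Nicol\'as \cite{nicolas}, whereas Horton \cite{horton} found arbitrarily large sets without a $7$-hole. Empty triangles are always plentiful: Katchalski and Meir \cite{km} showed that their minimum number is $\Theta(|P|^2)$.

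\paragraph{Empty triangles in two colors.} Now let $P$ be the disjoint union of a red set $R$ and a blue set $B$. Aichholzer et al.~\cite{aichholzer} found $\Omega(|P|^{5/4})$ empty monochromatic triangles in $P$, and Pach and T\'oth \cite{pt} raised the exponent to $4/3$. This note concerns \emph{red-red-blue} triangles, those with exactly two red vertices.

\begin{question}\label{q:rrb}
How few empty red-red-blue triangles can $P$ have if $|B|\ge |R|=n$?
\end{question}

The lower bound $\Omega(n^{3/2})$ has been proved twice. Both proofs look at the angular order around a red point. Color changes in this order give triangles, and the main work is to find triangles elsewhere when the color changes are few.
\begin{itemize}
\item Chao, Dong and Wu \cite[Theorem 1]{cdw} bisect $R$ and sweep a half-plane greedily, once in each direction. This produces sectors in which the number of triangles is quadratic in the number of red points. The estimates for the sectors are then combined by convexity.
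\item D\'iaz-B\'a\~nez, Fabila-Monroy and Urrutia \cite[Lemma 2.1]{dfu} gave an earlier proof, the simplest previous one that we know. They trim each run of red points, sort the blue points by distance from its convex hull, and insert these one at a time, with a new angular sort at each step. They then add up the resulting quadratic estimates, correct for double counting, and apply convexity.
\end{itemize}
Both papers conjecture that the answer to Question~\ref{q:rrb} is quadratic when $|B|=|R|$.

\paragraph{Our results.} Throughout, $|R|=n$ and $|B|=m$ with $m\ge n\ge 2$, and $\Nrrb$ is the number of empty red-red-blue triangles in $P=R\cup B$. Our main purpose is to give a simpler proof of the theorem of \cite{cdw,dfu}, in the following explicit form.

\begin{theorem}\label{thm:main}
For all $m\ge n\ge2$, we have $\Nrrb\ge\bigl(\frac{n-1}{2}\bigr)^{3/2}$.
\end{theorem}

The proof is a single count of the red points. It needs no quadratic estimate for a sector or a run, and so the greedy sweep, the sorting by distance and the convexity step all disappear. The leading constant also improves, from $1/72$ in \cite{cdw} and $1/32$ in \cite{dfu} to $2^{-3/2}>1/3$.

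By an independent argument, we confirm the quadratic conjecture for color classes of equal size. This is \cite[Conjecture 2.4]{dfu}, and the case $m=n$ of \cite[Conjecture 1]{cdw}. The order of magnitude is best possible by \cite{km}.

\begin{theorem}\label{thm:balanced}
We have $\Nrrb\ge m(4n-3m-1)/12$. In particular, $\Nrrb\ge n(n-1)/12$ if $m=n$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

The new idea is to cut the angular order around a red point at those blue points which are vertices of few triangles. We then count color changes around a red point, and consecutive red points around a blue point. These two ways of finding triangles already occur in \cite{dfu} and in \cite[Lemmas 2 and 3]{cdw}, and classifying points by their number of triangles is a device used in \cite{pt}. Both counts rest on the following standard observation.

\begin{lemma}\label{lem:fan}
Let $\cC$ be a convex set that contains two points $p,q\in P$ and lies in a closed half-plane bounded by the line $pq$. List the points $u\in (P\cap\cC)\setminus\{p\}$ by increasing angle $\angle qpu$, so that $q$ comes first. Then any two consecutive points form an empty triangle with $p$.
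\end{lemma}

\begin{proof}
A further point of $P$ in the triangle would lie in $\cC$ and be listed between the two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $k=(n-1)/2$ and suppose that $\Nrrb<k^{3/2}$. Call a point \emph{heavy} if it is a vertex of more than $\sqrt k$ empty red-red-blue triangles, and \emph{light} otherwise. Then fewer than $k$ blue points and fewer than $2k$ red points are heavy. So we can fix a light red point $r$ and a light blue point $b_0$.

Lemma~\ref{lem:fan} with $(p,q)=(r,b_0)$ gives a list for each of the two closed half-planes bounded by the line $rb_0$. Both lists start with $b_0$, and each point of $P\setminus\{r,b_0\}$ is in exactly one of them. Cut the lists into \emph{blocks} by starting a new block at every light blue point (see Figure~\ref{fig:blocks}).
\begin{itemize}
\item \emph{At most $\sqrt k$ blocks contain a red point.} Indeed, the first red point of a block has a blue predecessor, and the two form an empty red-red-blue triangle with the light point $r$. Different blocks give different triangles.

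\item \emph{A block with $x$ red points and $y$ heavy blue points has $x\le\sqrt k+y$.} Indeed, let $b$ be its first point, and let $\cC$ be the convex sector with apex $r$ spanned by the block. The only points of $P$ in $\cC$ are $r$ and the points of the block. Apply Lemma~\ref{lem:fan} to $\cC$ with $(p,q)=(b,r)$. The new list starts with $r$, so each of the $x$ red points has a predecessor in it. At most $y$ of these predecessors are blue. Hence the light point $b$ is a vertex of at least $x-y$ empty red-red-blue triangles.
\end{itemize}
Summing over the blocks that contain a red point, we obtain the contradiction
\[
n-1\ \le\ \sqrt k\cdot\sqrt k+\#\{\text{heavy blue points}\}\ <\ 2k\ =\ n-1. \qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (r) at (0,0);
\coordinate (b0) at (2,0);
\coordinate (b1) at (1.4,2.6);
\coordinate (b) at (0.3,2);
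\coordinate (r1) at (1.9,1.3);
\coordinate (r2) at (-0.8,2.7);
\coordinate (r3) at (-2.2,2.1);
\coordinate (r4) at (-2.6,0.7);
\coordinate (h1) at (2.7,0.7);
\coordinate (h2) at (-1,1.75);
\fill[black!8] (r) -- (0:3.3) arc (0:34.4:3.3) -- cycle;
\fill[black!8] (r) -- (81.5:3.3) arc (81.5:164.9:3.3) -- cycle;
\filldraw[fill=red!15,draw=red!50] (b) -- (r) -- (r4) -- cycle;
\filldraw[fill=red!15,draw=red!50] (b) -- (r3) -- (r2) -- cycle;
\draw[dashed] (-3.5,0) -- (r);
\foreach \ang in {0,61.7,81.5} \draw (r) -- (\ang:3.5);
\foreach \pt in {r,r1,r2,r3,r4} \fill[red] (\pt) circle (2.3pt);
\foreach \pt in {h1,h2} \fill[blue] (\pt) circle (2.3pt);
\foreach \pt in {b0,b1,b}
  \filldraw[fill=white,draw=blue,thick] (\pt) circle (2.3pt);
\node[below=2pt] at (r) {$r$};
\node[below=2pt] at (b0) {$b_0$};
\node[right=2pt] at (b) {$b$};
\end{tikzpicture}
\caption{One list, cut into three blocks at the light blue points (hollow). The last block has $x=3$ and $y=1$, and it gives two triangles at $b$.}
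\label{fig:blocks}
\end{figure}

\section{Proof of Theorem~\ref{thm:balanced}}

Here we count certain pairs of blue points in two ways. Each pair will be a diagonal of an empty quadrilateral formed with its angular neighbors. Quadrilaterals built from angular neighbors were used by Bereg et al.~\cite{bereg}, who started from red-blue pairs.

The rays from a blue point $b$ through the red points divide the plane into $n$ sectors, at least $n-1$ of which are convex. A convex sector bounded by the rays through $r$ and $r'$ has the associated triangle $brr'$. We say that a blue point $c$ \emph{screens} $b$ if $c$ is the only point of $P$ in the interior of such a sector and lies in its triangle. Let $M$ be the number of unordered pairs of blue points that screen each other.

\begin{lemma}\label{lem:lower}
$M\ge\binom m2-2m(m-n)-2\Nrrb$.
\end{lemma}

\begin{proof}
Suppose that $b\in B$ is a vertex of $t(b)$ empty red-red-blue triangles and is screened by $z$ points. At least $n-1-t(b)$ convex sectors at $b$ have a nonempty triangle. Exactly $z$ of the sectors with a nonempty triangle have a single blue point in their interior, and the others have at least two. Therefore $m-1\ge 2\bigl(n-1-t(b)\bigr)-z$. So the number of other blue points that fail to screen $b$ is
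\[
m-1-z\le 2(m-n)+2t(b).
\]
Summing over $b$ shows that at most $2m(m-n)+2\Nrrb$ pairs are not counted by $M$.
\end{proof}

\begin{lemma}\label{lem:upper}
$M\le4\Nrrb$.
\end{lemma}

\begin{proof}
Call a red-blue segment \emph{good} if it is a side of an empty red-red-blue triangle. There are at most $2\Nrrb$ good segments. If $c$ screens $b$ inside the triangle $brr'$, then the triangle $crr'$ is empty, and so $cr$ and $cr'$ are good.

Let $b$ and $c$ screen each other. Let $r$ be the point that follows $c$ counterclockwise around $b$, and let $s$ be the point that follows $b$ counterclockwise around $c$. Then $r$ and $s$ are red and lie on opposite sides of the line $bc$, and the segments $cr$ and $bs$ are good. The triangles $bcr$ and $bcs$ are empty, so their union is an empty quadrilateral $bscr$. We charge the pair $\{b,c\}$ to a good segment as follows.
\begin{itemize}
\item If the quadrilateral is convex, then the triangle $crs$ is empty, and we charge the pair to the good segment $cs$. This segment determines $b$ as the point that precedes $s$ around $c$.

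\item Otherwise the quadrilateral has a reflex angle at $b$ or $c$. Exchanging the names $b,c$ also exchanges $r,s$, so we may assume that it is at $c$. We charge the pair to $cr$. Around $c$, the counterclockwise angle from $r$ to $b$ is less than $\pi$, while that from $r$ to $s$ exceeds $\pi$. Hence the ray from $c$ pointing away from $r$ passes between the consecutive points $b$ and $s$. So $cr$ determines $b$ as the first point met when this ray turns clockwise.
\end{itemize}
Each good segment receives at most one charge of each kind, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give
\[
6\Nrrb\ge\binom m2-2m(m-n)=\frac{m(4n-3m-1)}{2}. \qedhere
\]
\end{proof}

\section{Concluding remarks}

In the proof of Theorem~\ref{thm:main}, the size of $B$ served only to supply one light blue point. The bound therefore holds whenever $m\ge(n-1)/2$, which includes the range $m\ge n-1$ treated in \cite{dfu}.

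Theorem~\ref{thm:balanced} is quadratic for $n\le m\le(4/3-\varepsilon)n$ with any fixed $\varepsilon>0$, but it says nothing once $m\ge4n/3$. Surplus blue points cannot simply be discarded, since removing a point may create new empty triangles. So the conjecture of \cite{cdw} is left open in its full range.

\begin{conjecture}[Chao, Dong and Wu \cite{cdw}]
The bound $\Nrrb=\Omega(n^2)$ holds uniformly over all $m\ge n$.
\end{conjecture}

\end{document}
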